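# A short proof of Cabrer's characterisation of projective unital ℓ-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabrer proved that a rational polyhedron in the unit cube is a retract of the cube by a piecewise linear map with integer coefficients if and only if it is contractible, contains an integer point, and is strongly regular. This characterises the finitely generated projective unital lattice-ordered abelian groups. We give a short elementary proof. An explicit formula retracts a neighbourhood onto the polyhedron, and a lattice approximation argument maps the cube into that neighbourhood. The proof uses neither collapsibility nor simplicial approximation.

## 1. Introduction

### Definitions

Write $I^n=[0,1]^n$. A *rational polyhedron* is a finite union of simplexes with rational vertices. For $v\in\mathbb Q^n$, let $\operatorname{den}(v)$ be the least common denominator of its coordinates, and put $\tilde v=\operatorname{den}(v)(v,1)\in\mathbb Z^{n+1}$.

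A rational triangulation is *regular* if, for each simplex, the vectors $\tilde v$ of its vertices are part of a basis of $\mathbb Z^{n+1}$. It is *strongly regular* if, in addition, the denominators of the vertices of each maximal simplex have greatest common divisor 1.

A map $x\mapsto Ax+b$ is *integer affine* if $A$ and $b$ have integer entries. A *$\mathbb Z$-map* is a continuous map that agrees at each point with one of finitely many integer affine maps, called its pieces. We use two elementary properties.

**(Z1)** A continuous map that agrees at each point with one of finitely many $\mathbb Z$-maps is a $\mathbb Z$-map. Tuples, composites, integer linear combinations, maxima and minima of finitely many $\mathbb Z$-maps are $\mathbb Z$-maps.

**(Z2)** A map on a rational polyhedron is a $\mathbb Z$-map if and only if it is integer affine on each simplex of some rational triangulation.

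Property (Z1) is immediate. For the nontrivial half of (Z2), triangulate compatibly with the hyperplanes on which two pieces agree in some coordinate. On each open simplex, two pieces then agree everywhere or nowhere, so by connectedness the map coincides with a single piece there.

A *unital $\ell$-group* is a lattice-ordered abelian group with a distinguished strong unit. The real-valued $\mathbb Z$-maps on a rational polyhedron $P$ form a unital $\ell$-group $\mathcal M(P)$, with unit $1$.

### The theorem

**Theorem 1** (Cabrer [3, Theorem 4.7 and its reformulation]). *For a rational polyhedron $P\subseteq I^n$, the following are equivalent.*

**(a)** *$P$ is a $\mathbb Z$-retract: some $\mathbb Z$-map $\eta\colon I^n\to P$ fixes $P$ pointwise.*

**(b)** *$P$ is contractible, meets $\{0,1\}^n$, and has a strongly regular triangulation.*

**(c)** *$P$ is contractible and meets $\{0,1\}^n$, and for each $v\in P\cap\mathbb Q^n$ there are $w\in\mathbb Z^n$ and $\varepsilon>0$ with $\operatorname{conv}(v,v+\varepsilon(w-v))\subseteq P$.*

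**Theorem 2** (Cabrer [3, Theorem 4.8]). *A unital $\ell$-group is finitely generated and projective if and only if it is isomorphic to $\mathcal M(P)$ for some $n$ and some rational polyhedron $P\subseteq I^n$ satisfying* (c).

### Previous work

Cabrer and Mundici [4] showed that finitely generated projective unital $\ell$-groups correspond to $\mathbb Z$-retracts, and proved (a)⇒(b). They proved the converse when $P$ has a collapsible triangulation. The segment condition in (c) is related to Jeřábek's anchored polytopes [6].

Cabrer [3] proved the hard implication (b)⇒(a) in general, and I know of no other proof. His argument reduces the problem to the collapsible case of [4], which in turn requires retractions built from Farey blow-ups. The reduction uses:

- Whitehead's theorem on homotopy equivalences;
- relative simplicial approximation;
- Whitehead's theorem on refinement by stellar subdivisions;
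- preservation of collapsibility under stellar subdivision;
- Beynon's theorem on making triangulations rational;
- desingularisation, and the independence of strong regularity from the regular triangulation chosen.

Cabrer and Mundici later described the characterisation as "a tour de force in algebraic topology" [5].

### What is new

The contribution is a direct proof of (b)⇒(a). It uses none of the results just listed, and it does not pass through the collapsible case. Beyond elementary facts about polytopes and compactness, its only outside ingredient is Tietze's extension theorem.

The main new step is Lemma 4, an explicit neighbourhood retraction with integer coefficients. With it, each hypothesis has a separate role:

- Strong regularity gives a $\mathbb Z$-retraction of a neighbourhood.
- Contractibility gives a continuous retraction of the cube.
- The integer point receives the finitely many points of small denominator outside $P$. This lets us approximate the continuous retraction by a $\mathbb Z$-map.

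We also prove the remaining implications and Theorem 2. For these, and only these, we quote two standard facts.

**(F1)** Every rational polyhedron has a regular triangulation [9, Proposition 1].

**(F2)** The unital $\ell$-group $\mathcal M(I^n)$ is generated by $1$ and the coordinate functions $\xi_i$. For any unital $\ell$-group $(G,u)$ and any $g_1,\dots,g_n\in[0,u]$, there is a unique unital $\ell$-homomorphism $\mathcal M(I^n)\to G$ with $\xi_i\mapsto g_i$ [8, Corollary 4.16].

Several ideas are borrowed. Lemma 3 is a relative version of the Kakutani–Stone lattice argument [10], using penalty terms as in McShane's extension formula [7]; see [1] for a Stone–Weierstrass theorem with denominators. The weighted barycentric coordinates in Section 4 are the familiar Schauder hats, and the model of $P$ they define is also used in [3, 4]. The continuous retraction in Section 4 comes from Borsuk's argument that a contractible neighbourhood retract is a retract [2].

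## 2. Approximation by $\mathbb Z$-maps

**Lemma 3.** *Let $\Delta$ be a rational triangulation of $P\subseteq I^n$, and let $\varepsilon>0$. Let $f\colon I^n\to\mathbb R$ be continuous, and integer affine on each simplex of $\Delta$. Suppose that $f(x)\in\mathbb Z$ for every rational $x\in I^n\setminus P$ with $\operatorname{den}(x)\le1/\varepsilon$. Then there is a $\mathbb Z$-map $F\colon\mathbb R^n\to\mathbb R$ with $F=f$ on $P$ and $|F-f|<\varepsilon$ on $I^n$.*

*Proof.* A *patch* is a pair $(C,\ell)$, with $\ell$ an integer affine function, of one of two kinds:

- $C$ is a simplex of $\Delta$, and $\ell=f$ on $C$;
- $C\subseteq I^n\setminus P$ is a closed rational box, and $|\ell-f|<\varepsilon$ on $C$.

The patches cover $I^n$. Indeed, let $x\in I^n\setminus P$. The values of integer affine functions at $x$ form the group $\mathbb Z+\mathbb Zx_1+\dots+\mathbb Zx_n$. This group is $\operatorname{den}(x)^{-1}\mathbb Z$ if $x$ is rational, and is dense otherwise. By the hypothesis on $f$, some $\ell$ therefore satisfies $|\ell(x)-f(x)|<\varepsilon$. This inequality persists on a small box containing $x$.

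Given a patch, describe $C$ by integer affine inequalities $a_1\le0,\dots,a_N\le0$. The $\mathbb Z$-map $\delta=\max(0,a_1,\dots,a_N)$ vanishes exactly on $C$. For every sufficiently large integer $M$, the $\mathbb Z$-map $F_C=\ell+M\delta$ satisfies
$$F_C>f-\varepsilon\ \text{ on } I^n,\qquad F_C\ge f\ \text{ on }P. \tag{1}$$
For the first inequality, the compact set $\{x\in I^n:\ell(x)\le f(x)-\varepsilon\}$ misses $C$, so $\delta$ is bounded away from zero on it. For the second, cut $P$ into finitely many convex polytopes on which both $f$ and $\delta$ are affine. It suffices to check their finitely many vertices. At each vertex, either $\delta>0$, or the vertex lies in $C\cap P$, where $\ell=f$.

The open subset $\{F_C<f+\varepsilon\}$ of $I^n$ contains $C$. Choose finitely many patches whose open sets cover $I^n$, including one patch for each simplex of $\Delta$. Let $F$ be the minimum of the corresponding maps $F_C$. Then $F<f+\varepsilon$ on $I^n$ and $F\le f$ on $P$. Together with (1), this proves the lemma. ∎

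## 3. An explicit neighbourhood retraction

Let $K$ be a family of subsets of $\{1,\dots,k\}$ that contains all singletons and is closed under taking subsets. Let $d_1,\dots,d_k$ be positive integers. For $x\in\mathbb R^k$, put
$$h(x)=\sum_i d_ix_i,\qquad \operatorname{supp}x=\{i:x_i\ne0\},$$
and define the compact set
$$Q=\{x\in\mathbb R^k:\ x\ge0,\ \ \operatorname{supp}x\in K,\ \ h(x)=1\}.$$

**Lemma 4.** *Suppose that $\gcd\{d_i:i\in T\}=1$ for every maximal $T\in K$. Then there are an open set $U\supseteq Q$ and a $\mathbb Z$-map $\rho\colon\mathbb R^k\to\mathbb R^k$ such that $\rho$ fixes $Q$ pointwise and $\rho(U)\subseteq Q$.*

Truncating small coordinates easily enforces the first two conditions defining $Q$. The difficulty is to restore $h=1$ without dividing. Bézout's identity gives a correction on each maximal face, but the corrections on different faces disagree. We therefore first correct only modulo an integer $m$. This leaves enough freedom to make the correction vanish wherever the face changes.

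*Proof.* Fix a common multiple $m$ of the $d_i$ with $m\ge1+3\sum_i d_i$. For each $S\in K$, choose a maximal $T_S\in K$ containing $S$. By Bézout's identity, with coefficients reduced modulo $m$, there is $w_S\in\mathbb Z^k$ such that
$$w_S\ge0,\qquad \operatorname{supp}w_S\subseteq T_S,\qquad h(w_S)\equiv1\pmod m. \tag{2}$$
All the maps below are functions of $x\in\mathbb R^k$.

**Step 1: truncate.** Let $\gamma$ be the largest of the numbers
$$|1-h(x)|,\qquad -x_i\quad(1\le i\le k),\qquad \min_{i\in S}x_i\quad(S\subseteq\{1,\dots,k\},\ S\notin K).$$
Then $\gamma$ is a nonnegative $\mathbb Z$-map that vanishes on $Q$. Moreover,
$$\{i:x_i>\gamma\}\in K, \tag{3}$$
since otherwise this set would contribute a number greater than $\gamma$ to the list. Define $\mathbb Z$-maps
$$y_i=\max(x_i-3\gamma,\,0),\qquad r=1-h(y).$$
Since $x_i\ge-\gamma$, we have $|y_i-x_i|\le3\gamma$. Hence
$$|r|\le\gamma+3\gamma\sum_i d_i\le m\gamma. \tag{4}$$

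**Step 2: correct $h$ modulo $m$.** Put
$$t_0=r,\qquad t_i=r+m(x_i-2\gamma)\quad(1\le i\le k),\qquad S(x)=\{i\ge1:t_i>0\}.$$
By (4), $m(x_i-3\gamma)\le t_i\le m(x_i-\gamma)$ for $i\ge1$. Therefore
$$\operatorname{supp}y\subseteq S(x)\subseteq\{i:x_i>\gamma\}, \tag{5}$$
and $S(x)\in K$ by (3). Define
$$s=\min_{0\le i\le k}\max(t_i,\ t_i-mt_i),\qquad g=y+s\,w_{S(x)},\qquad q=\frac{1-h(g)}m.$$
The $\mathbb Z$-map $s$ is nonnegative, and it vanishes exactly where some $t_i$ vanishes. By (2) and (5), $g\ge0$ and $\operatorname{supp}g\subseteq T_{S(x)}$. In particular, $\operatorname{supp}g\in K$.

We claim that $g$ and $q$ are $\mathbb Z$-maps. Near a point where $s>0$, no $t_i$ changes sign, so $S(x)$ is constant. At a point where $s=0$, the term $s\,w_{S(x)}$ is continuous because there are only finitely many vectors $w_S$. Thus $g$ is continuous, and it is a $\mathbb Z$-map by (Z1).

It follows that $q$ is continuous. We have
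$$q=\frac{r-s}{m}+\frac{1-h(w_{S(x)})}{m}\,s .$$
The coefficient of $s$ in the last term takes finitely many values, all integers by (2). At each point, $(r-s)/m$ equals $(r-t_i)/m$ or $(r-t_i)/m+t_i$ for some $i$. These are $\mathbb Z$-maps, because $(r-t_i)/m$ is $0$ or $2\gamma-x_i$. So $q$ is a $\mathbb Z$-map by (Z1), which proves the claim.

On $Q$ we have $\gamma=0$, $y=x$ and $t_0=r=0$. Consequently $s=0$, $g=x$ and $q=0$ on $Q$.

**Step 3: correct $h$ exactly.** Let $e_1,\dots,e_k$ be the standard basis of $\mathbb R^k$, and put
$$\rho_i=g+\frac m{d_i}\,q\,e_i\qquad(1\le i\le k).$$
Each $\rho_i$ is a $\mathbb Z$-map that fixes $Q$ pointwise, and $h(\rho_i)=h(g)+mq=1$.

Let $U_i$ be the open set where the $i$th coordinates of $g$ and $\rho_i$ are both positive. For $x\in U_i$, the vector $\rho_i(x)$ is nonnegative and has the same support as $g(x)$. So $\rho_i(U_i)\subseteq Q$. The sets $U_i$ cover $Q$, since each point of $Q$ has a positive coordinate. Finally, put
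$$\rho=\rho_k\circ\dots\circ\rho_1,\qquad U=\bigcup_{i=1}^k(\rho_{i-1}\circ\dots\circ\rho_1)^{-1}(U_i),$$
where the empty composite is the identity. Then $U$ is open and contains $Q$. If $x$ lies in the $i$th set of this union, the first $i$ maps take it into $Q$, and the remaining maps leave it there. ∎

## 4. Proof of Theorem 1

### (b)⇒(a)

Let $\Delta$ be a strongly regular triangulation of $P$, with vertices $v_1,\dots,v_k$. Put $d_i=\operatorname{den}(v_i)$, and let $K$ consist of the index sets of the simplexes of $\Delta$, including the empty set. Take $Q$, $U$ and $\rho$ from Lemma 4.

**Coordinates.** Let $\beta_i(p)$ be the barycentric coordinates of $p\in P$ with respect to $\Delta$. Define
$$\iota(p)=\bigl(\beta_1(p)/d_1,\dots,\beta_k(p)/d_k\bigr),\qquad \lambda(x)=\sum_i x_i\,d_iv_i .$$
Then $\iota(P)\subseteq Q$, $\lambda(Q)\subseteq P$ and $\lambda\circ\iota=\mathrm{id}_P$. The linear map $\lambda$ has integer coefficients.

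The map $\iota$ is integer affine on each simplex of $\Delta$. Indeed, $(p,1)=\sum_i\iota_i(p)\tilde v_i$. So on a given simplex, each $\iota_i(p)$ is either identically zero or a coordinate of $(p,1)$ in a fixed basis of $\mathbb Z^{n+1}$.

The $\mathbb Z$-map $\pi=\lambda\circ\rho$ satisfies
$$\pi(U)\subseteq P,\qquad \pi\circ\iota=\mathrm{id}_P. \tag{6}$$
It therefore suffices to extend $\iota$ to a $\mathbb Z$-map $I^n\to U$.

Choose $\varepsilon>0$ such that $U$ contains every point at distance less than $\varepsilon$ from $Q$ in the maximum norm. Let $E$ be the finite set of rational points of $I^n\setminus P$ with denominator at most $1/\varepsilon$.

**A continuous retraction.** Pick $p_0\in P\cap\{0,1\}^n$. Since $P$ is contractible, and hence path connected, there is a homotopy $H\colon P\times[0,1]\to P$ with $H(p,0)=p$ and $H(p,1)=p_0$.

By Tietze's theorem, $\iota$ has a continuous extension $\bar\iota\colon I^n\to\mathbb R^k$. Choose $\theta>0$ so small that every $x\in I^n$ with $\operatorname{dist}(x,P)\le\theta$ satisfies $x\notin E$ and $\bar\iota(x)\in U$. Put
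$$R(x)=\begin{cases}H\bigl(\pi(\bar\iota(x)),\ \operatorname{dist}(x,P)/\theta\bigr)&\text{if }\operatorname{dist}(x,P)\le\theta,\\[2pt] p_0&\text{if }\operatorname{dist}(x,P)\ge\theta.\end{cases}$$
The two formulas agree where both apply. So $R\colon I^n\to P$ is continuous. It fixes $P$ pointwise by (6), and it sends every point of $E$ to $p_0$.

**Approximation.** The continuous map $\iota\circ R\colon I^n\to Q$ equals $\iota$ on $P$. On $E$ it takes the value $\iota(p_0)$, which lies in $\mathbb Z^k$ because $p_0\in\mathbb Z^n$ and $\iota$ has integer affine pieces.

Apply Lemma 3 to each coordinate of $\iota\circ R$. We obtain a $\mathbb Z$-map $F$ with $F=\iota$ on $P$ and $\|F-\iota\circ R\|_\infty<\varepsilon$ on $I^n$. Thus $F(I^n)\subseteq U$. By (6),
$$\eta=\pi\circ F\colon I^n\to P$$
is a $\mathbb Z$-map that fixes $P$ pointwise.

### (a)⇒(c)

The homotopy $(p,t)\mapsto\eta((1-t)p)$ contracts $P$ to $\eta(0)$. This point has integer coordinates, so it lies in $P\cap\{0,1\}^n$.

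Let $v\in P$ be rational. By (Z2), there are $\varepsilon>0$ and an integer affine map $L$ that agrees with $\eta$ at $(1-t)v$ for all $0\le t\le\varepsilon$. Put $w=L(0)\in\mathbb Z^n$. Since $L(v)=v$, for these $t$ we have
$$v+t(w-v)=L((1-t)v)=\eta((1-t)v)\in P.$$

### (c)⇒(b)

By (F1), $P$ has a regular triangulation. Let $T$ be a maximal simplex, with vertices $v_1,\dots,v_j$. Apply (c) to its barycentre $v$, obtaining $w\in\mathbb Z^n$. Near $v$, the sets $P$ and $T$ coincide, so $w$ lies in the affine hull of $T$. Hence
$$(w,1)=\sum_i c_i\tilde v_i$$
for some real numbers $c_i$. These are integers, because the $\tilde v_i$ are part of a basis of $\mathbb Z^{n+1}$. The last coordinate gives $1=\sum_i c_i\operatorname{den}(v_i)$. So the triangulation is strongly regular. ∎

## 5. Proof of Theorem 2

For completeness, we derive the known correspondence between projectives and $\mathbb Z$-retracts [4] from (F2).

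Along a surjective unital $\ell$-homomorphism, each element of the unit interval lifts to an element of the unit interval: truncate any preimage. By (F2), $\mathcal M(I^n)$ is therefore projective, and its retracts are finitely generated and projective.

Conversely, in any unital $\ell$-group $(G,u)$, every element is a difference of finite sums of elements of $[0,u]$. So if $G$ is finitely generated, it is a quotient of some $\mathcal M(I^n)$. If it is also projective, the quotient map splits. Thus the finitely generated projectives are, up to isomorphism, the images of idempotent endomorphisms of the groups $\mathcal M(I^n)$.

By (F2), the endomorphisms of $\mathcal M(I^n)$ are exactly the maps $f\mapsto f\circ\eta$, where $\eta\colon I^n\to I^n$ is a $\mathbb Z$-map. Such an endomorphism is idempotent exactly when $\eta$ is a retraction onto $P=\eta(I^n)$. This image is a rational polyhedron by (Z2). In that case $f\mapsto f\circ\eta$ also defines an isomorphism from $\mathcal M(P)$ onto the image of the endomorphism.

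So the finitely generated projectives are, up to isomorphism, the groups $\mathcal M(P)$ with $P$ a $\mathbb Z$-retract. Theorem 2 now follows from the equivalence of (a) and (c). ∎

## 6. A by-product

The proof also identifies what strong regularity means on its own.

**Corollary 5.** *A nonempty rational polyhedron $P\subseteq I^n$ has a strongly regular triangulation if and only if some $\mathbb Z$-map retracts a neighbourhood of $P$ in $I^n$ onto $P$.*

*Proof.* Given a strongly regular triangulation, construct $\iota$, $\bar\iota$, $U$ and $\pi$ as in Section 4. This uses no other hypothesis on $P$. Apply Lemma 3 to the coordinates of $\bar\iota$ with $\varepsilon=2$, so that the condition on denominators is vacuous. We obtain a $\mathbb Z$-map $F$ extending $\iota$, and $\pi\circ F$ retracts $I^n\cap F^{-1}(U)$ onto $P$.

Conversely, the derivation of the segment condition in (a)⇒(c) uses $\eta$ only near $P$, and the derivation of strong regularity in (c)⇒(b) uses only the segment condition. ∎
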